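# Gravitational Wave Birefringence in Palatini f(R) Chern-Simons Gravity at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Chern-Simons (CS) coupling makes the two helicities of gravitational waves (GWs) propagate differently. In the Palatini formalism, this effect has been calculated from the first terms of an expansion in the coupling. In this paper, we eliminate the connection exactly from the quadratic action of Palatini $f(R)$ CS gravity, for any $f(R)$, any spatially flat cosmological background and every helicity. We then solve the GW equation with a controlled error, both below and above the CS frequency. The amplitude is proportional to $(1+x)/(a\sqrt{f_R})$, where $x$ is the signed frequency in units of the CS frequency, so amplitude birefringence is invariant under $x\to1/x$. Away from $|x|=1$, the phase difference between helicities obeys a bound that does not grow with frequency and makes velocity birefringence unobservable. The ghost of the metric theory shrinks to a narrow band around $x=-1$, where travelling waves diverge. No additional modes propagate. Finally, the scalar sector contains a repulsive contact interaction, which sets a minimum radius for stars.

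## I. Introduction

The growing catalog of LIGO-Virgo-KAGRA detections allows increasingly precise tests of how GWs travel over cosmological distances [1]. One target of these tests is parity violation, whose standard model is dynamical Chern-Simons (dCS) gravity [2]. In the metric formalism, dCS gravity predicts amplitude birefringence [3], and Kobayashi recently showed that, when scalar-tensor mixing is negligible, this effect depends only on the endpoints of the ray even on general backgrounds [4]. One helicity, however, becomes a ghost at all wavenumbers above a threshold [5].

The Palatini formalism, with an independent torsion-free connection, gives a different theory. Sulantay, Lagos and Bañados [6] derived its GW equation, and Perdiguero and Lagos [7] extended it to arbitrary $f(R)$. The coefficients of that equation are ratios of long polynomials. Its phenomenology was obtained by expanding in the coupling and, in [7], by assuming a de Sitter background. The strongest GW bound of [7] comes from velocity birefringence at third order in this expansion. Both works leave the scalar and vector sectors open.

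Hassan and Räsänen [8] observed that the connection equation contains no time derivatives of the distortion when the scalar gradient is timelike. They eliminated the connection through second order in the action and found that the tensor instability is cured at that order. A related model with torsion was studied in [9].

In this paper, we remove the expansion in the coupling and the de Sitter assumption. Our main results are:

1. The exact quadratic actions for tensor and scalar modes, Eqs. (12) and (17), and the absence of additional modes.
2. A propagation law valid at weak and strong coupling, Eq. (21).
3. A frequency-uniform bound on velocity birefringence, Eq. (23), which shows that the phase constraint of [7] does not apply.
4. The exact ghost band, Eq. (16), and the divergence of waves that reach it.
5. The Newtonian limit, Eq. (27), which gives a new way to constrain the coupling.

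The paper is organized as follows. Sec. II presents the model and Sec. III its background. Sec. IV derives the perturbation equations and Sec. V their phenomenology. We conclude in Sec. VI. The appendices contain the error estimate and the calculations for the other helicities. We set $c=1$, use signature $(-,+,+,+)$, and denote conformal-time derivatives by primes.

## II. The gravity model

### A. The action

We consider

$$
S=\int d^4x\Big[\kappa\sqrt{-g}\,f(R)+\frac\alpha2\,\vartheta\,{}^*RR-\frac\beta2\sqrt{-g}\big((\partial\vartheta)^2+2V\big)\Big]+S_{\rm mat}[g,\psi],\tag{1}
$$

where $\kappa=1/(16\pi G)$, $R=g^{\mu\nu}R_{\mu\nu}(\Gamma)$ and $\Gamma^\lambda{}_{\mu\nu}$ is symmetric. Matter is a perfect fluid. In terms of the matrices $(\Gamma_\nu)^\alpha{}_\beta=\Gamma^\alpha{}_{\nu\beta}$, the CS term is

$$
{}^*RR=2\partial_\mu K^\mu,\qquad K^\mu=\epsilon^{\mu\nu\rho\sigma}\,{\rm tr}\Big(\Gamma_\nu\partial_\rho\Gamma_\sigma+\tfrac23\Gamma_\nu\Gamma_\rho\Gamma_\sigma\Big),\tag{2}
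$$

with $\epsilon^{0123}=1$. We normalize $\alpha$ so that it agrees with the parameter in the wave equations of [6,7], whose actions are printed with $\alpha/4$.

### B. Separating the connection

As usual in Palatini gravity [10], we replace $f(R)$ by $\phi R-\mathcal U(\phi)$, where $\phi=f_R>0$ is auxiliary, and define $q_{\mu\nu}=\phi g_{\mu\nu}$. For linear $f$, $\phi$ is a fixed constant. We write $\Gamma=\hat\Gamma(q)+C$, where $\hat\Gamma$ is the Levi-Civita connection of $q$. Since the CS term contains no metric, up to boundary terms

$$
S=S_0+\kappa\int d^4x\sqrt{-q}\,\mathcal Q-\alpha\int d^4x\,\partial_\mu\vartheta\,K^\mu,\qquad 
\mathcal Q=q^{\mu\nu}\big(C^\lambda{}_{\lambda\rho}C^\rho{}_{\mu\nu}-C^\lambda{}_{\nu\rho}C^\rho{}_{\lambda\mu}\big).\tag{3}
$$

Here $S_0$ is the Einstein-frame action of the $\alpha=0$ theory, which does not contain $C$.

## III. Cosmological Background

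Let $g_{\mu\nu}=a^2\eta_{\mu\nu}$ and $\vartheta=\vartheta(\eta)$ solve the equations of $S_0$, with $\vartheta'\ne0$. Then $q_{\mu\nu}=b^2\eta_{\mu\nu}$, and we define

$$
b^2=a^2f_R,\qquad \mathcal H=\frac{b'}b,\qquad \ell=\frac{\alpha\vartheta'}{\kappa b^2},\qquad y=\ell\mathcal H .\tag{4}
$$

Thus $\mathcal H$ is the Einstein-frame expansion rate and $\ell$ is the comoving CS length. The physical CS length is $L=a\ell=\alpha\dot\vartheta/(\kappa f_R)$. The present value $y_0\simeq H_0L_0$ is the combination constrained in [7].

We use the gauge $\delta\vartheta=0$. Only $K^0$ then enters Eq. (3), and it contains no time derivatives of $\Gamma$. The background matrices $\bar\Gamma_i$ have entries $(\bar\Gamma_i)^0{}_j=(\bar\Gamma_i)^j{}_0=\mathcal H\delta_{ij}$, and the background $K^\mu$ vanishes.

Up to a spatial divergence, the part of $K^0$ linear in $\delta\Gamma=\Gamma-\bar\Gamma$ is

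$$
\epsilon^{ijk}\,{\rm tr}\big(\delta\Gamma_i[\bar\Gamma_j,\bar\Gamma_k]\big)=2\mathcal H^2\epsilon^{ijk}\delta\Gamma^k{}_{ij}=0,\tag{5}
$$

because the connection is symmetric. Hence the background, with $C=0$, solves the full theory. Moreover, $\delta\Gamma$ is needed only to first order.

The quadratic part of $K^0$ is $\epsilon^{ijk}{\rm tr}(\delta\Gamma_i\partial_j\delta\Gamma_k+2\bar\Gamma_i\delta\Gamma_j\delta\Gamma_k)$. Using the symmetry again, the quadratic Lagrangian is

$$
\mathcal L=\mathcal L_0+\kappa b^2\big(b^2\mathcal Q-\ell I\big),\qquad
I=\epsilon^{ijk}\big(\delta\Gamma^\mu{}_{i\nu}\,\partial_j\delta\Gamma^\nu{}_{k\mu}+2\mathcal H\,\delta\Gamma^i{}_{j\nu}\,\delta\Gamma^\nu{}_{k0}\big),\tag{6}
$$

where $\mathcal L_0$ comes from $S_0$. This expression is exact in $\alpha$.

## IV. Gravitational Waves

### A. Equations of Motion

We decompose transverse fields into eigenmodes of the curl, $\epsilon^{ijk}\partial_jX_{k\cdots}=\lambda kX_{i\cdots}$ with $\lambda=\pm1$, and define

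$$
x=\lambda k\ell,\qquad s=1+x .\tag{7}
$$

Products of modes stand for the corresponding real bilinear forms, with all indices contracted.

For tensor modes, $q_{ij}=b^2(\delta_{ij}+h_{ij})$. Setting $m=h/2$, we have $\mathcal L_0=\kappa b^2(m'^2-k^2m^2)$. The most general helicity-two connection contains four transverse-traceless tensors:

$$
\delta\Gamma^0{}_{ij}=P_{ij},\qquad \delta\Gamma^i{}_{0j}=Q_{ij},\qquad \delta\Gamma^i{}_{jk}=\partial_iU_{jk}+\partial_jW_{ik}+\partial_kW_{ij}.
$$

Separating their Levi-Civita parts from the components $p,r,u,w$ of $C$,

$$
P=m'+2\mathcal Hm+p,\qquad Q=m'+r,\qquad U=-m+u,\qquad W=m+w .
$$

Substitution in Eqs. (3) and (6) gives

$$
b^2\mathcal Q=r^2-2pr-k^2(w^2+2uw),\qquad I=2\lambda k\big[PQ+k^2UW+\mathcal HQ(U-W)\big].\tag{8}
$$

Therefore

$$
\frac{\mathcal L}{\kappa b^2}=m'^2-k^2m^2+r^2-2pr-k^2(w^2+2uw)-2x\Big[Q\big(m'+p+\mathcal H(u-w)\big)+k^2(u-m)W\Big].\tag{9}
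$$

The fields $p$ and $u$ are Lagrange multipliers. For $s\neq0$, their equations give

$$
r=-xQ,\qquad Q=\frac{m'}s,\qquad w=-\frac xs\Big(m+\frac{\mathcal HQ}{k^2}\Big),\tag{10}
$$

and the equations of $r$ and $w$ then fix $p$ and $u$ uniquely. Inserting Eq. (10) in Eq. (9),

$$
\frac{\mathcal L}{\kappa b^2}=Q^2-(1-2x)k^2m^2-(1+2s)k^2w^2 .\tag{11}
$$

We now use the identity $(1-2x)+x^2(1+2s)/s^2=1/s^2$ and integrate the $mm'$ term by parts. The result is

$$
\boxed{\;\mathcal L=\frac\kappa4\,\frac{a^2f_R}{(1+x)^2}\Big[(1-\epsilon_K)\,h'^2-(1-\epsilon_G)\,k^2h^2\Big]\;}\tag{12}
$$

where

$$
\epsilon_K=y^2\Big(\frac2s+\frac1{s^2}\Big),\qquad
\epsilon_G=\frac{s^2}{b^2}\Big[b^2\ell^2\mathcal H\,\frac{1+2s}{s^3}\Big]'=2A_1+\frac{A_1+3A_2}s+\frac{3A_2}{s^2},\tag{13}
$$

with $A_1=\ell^2(2\mathcal H^2+\mathcal H')$ and $A_2=\ell\ell'\mathcal H$. The GW equation is

$$
(Zh')'+Mh=0,\qquad Z=\frac{b^2}{s^2}(1-\epsilon_K),\qquad M=\frac{b^2k^2}{s^2}(1-\epsilon_G).\tag{14}
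$$

In the notation of [7], the friction is $\Xi=Z'/Z$ and the frequency is $\omega^2=M/Z$.

As a check, the polynomials tabulated in Appendix B of [7] factorize as

$$
\sum D_{mn}\alpha_P^mk^n=4\kappa^4a^{10}f_R^5\,s^2(1-\epsilon_K),\qquad 
\sum C_{mn}\alpha_P^mk^n=4\kappa^4a^{10}f_R^5\,k^2s^2(1-\epsilon_G).\tag{15}
$$

Setting $C=0$ in Eq. (9) instead gives the metric result, $Z=M/k^2=b^2(1-2x)$.

Equation (13) shows that the theory has two expansion parameters. The expansions of [6,7] require $|x|\ll1$, whereas $\epsilon_K$ and $\epsilon_G$ are controlled by $y$. At 100 Hz the two differ by a factor $k/H_0\simeq3\times10^{20}$.

### B. Stability

The kinetic coefficient $Z$ is negative precisely when $s^2-2y^2s-y^2<0$, that is,

$$
\big|1+x-y^2\big|<|y|\sqrt{1+y^2}.\tag{16}
$$

For $|y|\ll1$, this is a band of relative width $2|y|$ around $k=1/|\ell|$, in one helicity. In the metric formalism, the ghost region is instead the half-line $x>1/2$. The band is nonempty whenever $y\neq0$, so the cure found at second order in [8] is not complete.

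Modes cannot cross the band regularly. Suppose that a mode first reaches an edge at time $\eta_*$, with $y\ne0$. There $s\ne0$, so $M$ is bounded, while $|Z|\le{\rm const}\times(\eta_*-\eta)$.

If $h$ stays bounded as $\eta\to\eta_*$, then $\varpi=Zh'$ has a bounded derivative and tends to a limit. This limit must be zero, since otherwise the integral of $h'=\varpi/Z$ would diverge. The conserved Wronskian $h_1\varpi_2-h_2\varpi_1$ of any two bounded solutions therefore vanishes.

A travelling wave has a nonzero Wronskian with its complex conjugate. Hence **every travelling wave that reaches the band becomes unbounded in finite time**, and linear theory breaks down. Because $\ell$ generally evolves, this happens to an open interval of wavenumbers.

### C. The remaining helicities

For scalar modes, we write

$$
q_{\mu\nu}dx^\mu dx^\nu=b^2\big[-(1+2\Psi)d\eta^2+2\partial_iB\,d\eta\,dx^i+(1-2\Phi)d\vec x^{\,2}\big].
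$$

Appendix B eliminates all twelve scalar components of $C$, with no singularity at any $k$, and gives

$$
\mathcal L=\mathcal L_0+2\kappa b^2k^2\ell^2\Big[\frac{\Pi^2}{1+2y^2}-k^2\chi^2\Big],\qquad \Pi=\Phi'+\mathcal H\Psi,\quad\chi=\Phi-\mathcal HB .\tag{17}
$$

The fields $\Psi$, $B$ and $\delta\phi$ still carry no time derivatives, so no scalar mode is added to those of the $\alpha=0$ theory.

When $\vartheta$ is the only source, the action can be reduced completely. Let $c_0$ be the sound speed at $\alpha=0$, and let $\varepsilon=1-\mathcal H'/\mathcal H^2$. Appendix B gives

$$
\mathcal L=2\kappa b^2\varepsilon\Big(\frac{\Phi'^2}{c_s^2}-k^2\Phi^2\Big),\qquad 
c_s^2=c_0^2+\frac\varepsilon D,\qquad D=\frac1{y^2}-3+\frac{k^2\ell^2}{1+2y^2}.\tag{18}
$$

If $\varepsilon>0$, $c_0^2>0$ and $y^2<1/3$, this mode has no ghost or gradient instability at any wavenumber.

Appendix C shows that vector perturbations vanish for all $k$ when $|y|<1/2$ and the fluid has no vorticity. It also treats the helicity-three part of the connection, which vanishes for $s\ne0$. The linear spectrum thus consists of two tensor modes, the mode of $\vartheta$, and those of matter.

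## V. Phenomenology

### A. Amplitude and velocity birefringence

Consider propagation from emission at $\eta_e$ to observation at $\eta_o=\eta_e+\Delta\eta$. Let $\Lambda$ be a rate that bounds the evolution of the background:

$$
|\mathcal H^{(j)}|\le\Lambda^{j+1},\qquad |\ell^{(j)}|\le\Lambda^j|\ell|,\qquad j=0,\dots,3 .\tag{19}
$$

For a field rolling on cosmological timescales, $\Lambda$ is a few times $\mathcal H$. We define

$$
Y=\Lambda\max|\ell|,\qquad d=\min\frac{\big|\,|x|-1\big|}{|x|+1},\tag{20}
$$

with the extrema taken along the path. The number $d$ measures the distance from the band, and is close to one both for $|x|\ll1$ and for $|x|\gg1$. We assume $0<Y\le d/15$ and place no other restriction on the size of $x$.

We have $1/|s|\le1/d$, $|A_1|\le3Y^2$ and $|A_2|\le Y^2$. Equation (13) then gives $|\epsilon_K|,|\epsilon_G|\le15Y^2/d^2\le1/15$, so both $Z$ and $M$ are positive.

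Appendix A shows that a positive-frequency wave evolves as $(ZM)^{-1/4}e^{-i\int\omega d\eta}$, with relative error $\mathcal E=O\big((1+\Lambda\Delta\eta)\Lambda/(kd^2)\big)$. Therefore, for $\mathcal E\ll1$,

$$
\boxed{\;\frac{h_\lambda(\eta_o)}{h_\lambda(\eta_e)}=\frac{a_e}{a_o}\sqrt{\frac{f_{R,e}}{f_{R,o}}}\;\frac{1+\lambda k\ell_o}{1+\lambda k\ell_e}\;e^{-i\Theta_\lambda}\Big[1+O\Big(\frac{Y^2}{d^2}\Big)+O(\mathcal E)\Big]\;}\tag{21}
$$

where

$$
\Theta_\lambda=k\int_{\eta_e}^{\eta_o}\sqrt{\frac{1-\epsilon_G}{1-\epsilon_K}}\;d\eta .
$$

The implied constants are pure numbers, and the $O(Y^2/d^2)$ term is real. At 100 Hz, $\mathcal E$ is of order $10^{-19}/d^2$.

Up to these errors, amplitude birefringence is

$$
\frac12\ln\frac{|h_+/h_-|_o}{|h_+/h_-|_e}=F(k\ell_o)-F(k\ell_e),\qquad F(u)=\frac12\ln\Big|\frac{1+u}{1-u}\Big|=F(1/u),\tag{22}
$$

where $\pm$ label helicity. For $k|\ell|\ll1$, this reduces to the known linear growth with frequency [3,4,6]. For $k|\ell|\gg1$, it *decreases* as $1/k$.

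We next bound the phase difference. The two helicities differ only by $x\to-x$. This changes $1/s$ by $2|x|/|1-x^2|$ and $1/s^2$ by $4|x|/(1-x^2)^2$ in absolute value. From Eq. (13) and $k|\ell|=|x|$,

$$
k\big(|\Delta\epsilon_K|+|\Delta\epsilon_G|\big)\le16\Lambda Y\Big[\frac{x^2}{|1-x^2|}+\frac{x^2}{(1-x^2)^2}\Big]\le\frac{17\Lambda Y}{d^2}.
$$

The last step uses $|1-x^2|\ge d(1+|x|)^2\ge\max(dx^2,4d|x|)$.

For $|\epsilon_K|,|\epsilon_G|\le1/15$, both partial derivatives of $\sqrt{(1-\epsilon_G)/(1-\epsilon_K)}$ are smaller than $2/3$ in magnitude. Integrating over the path, we obtain

$$
\boxed{\;|\Theta_+-\Theta_-|\le\frac{12\,Y\,\Lambda\Delta\eta}{d^2}\;}\tag{23}
$$

The total phase difference exceeds this by at most $O(\mathcal E)$. The frequency enters the bound only through $d$. The $k^2$ growth of the phase found in [7] is therefore confined to $|x|\ll1$, and saturates once $|x|\gg1$.

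### B. Birefringence redshift evolution

For observed frequency $\nu$ and $a_o=1$, the parameter entering Eq. (22) is

$$
k\ell(z)=2\pi\nu\,(1+z)\,\frac{\alpha\dot\vartheta(z)}{\kappa f_R(z)} .\tag{24}
$$

This gives the redshift dependence for any $f(R)$, potential and expansion history satisfying our assumptions.

For example, a constant potential gives $\dot\vartheta\propto(1+z)^3$ on every background. At weak coupling, the birefringent factor in Eq. (21) is then $e^{-\mu_A}$, with

$$
\mu_A=2\pi\lambda\nu\,\frac{\alpha\dot\vartheta_0}\kappa\Big[\frac{(1+z)^4}{f_R(z)}-\frac1{f_{R0}}\Big].\tag{25}
$$

For constant $f_R$, this reproduces the redshift polynomial of [7]. Our coefficient is half of theirs, because friction damps the amplitude as $\exp(-\frac12\int\Xi\,d\eta)$. When $f_R$ evolves, the enhancement for distant sources is set mainly by $f_R$ at emission.

The geometric mean of the two amplitudes defines a GW luminosity distance,

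$$
\frac{d_L^{\rm GW}}{d_L^{\rm EM}}=\sqrt{\frac{f_{R0}}{f_R(z)}\,\Big|\frac{1-k^2\ell^2(z)}{1-k^2\ell_0^2}\Big|}\,.\tag{26}
$$

At strong coupling, the leading propagation effect on the amplitude is thus parity-even.

These expressions describe propagation alone. For a prescribed weak source immersed in the same background, the Green function in Appendix A gives an amplitude $s_es_o/\sqrt{f_{R,e}f_{R,o}}$ times that of General Relativity. Emission can therefore contribute at the same order as propagation.

### C. Gravitational Wave Constraints

*Speed.* The values of $y_0$ probed by GW170817 correspond to $|x|\gg1$. In this regime, Eq. (13) gives

$$
c_T-1\simeq-A_1=-(2-q_0)\,y_0^2,
$$

where $q_0=-\mathcal H'/\mathcal H^2\simeq-0.55$. The observed limit $c_T-1\ge-3\times10^{-15}$ [11] implies $|y_0|\lesssim3\times10^{-8}$. This confirms the order of magnitude found in [7], now using the appropriate regime.

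*Phase.* With $\Lambda$ of order the Hubble rate and $\Lambda\Delta\eta\sim1$, the speed limit and Eq. (23) restrict the phase difference to about $10^{-6}/d^2$ radians. Velocity birefringence is therefore unobservable for waves that stay away from the band.

In particular, the bound $|y_0|\lesssim10^{-14}$ of [7] does not follow from the phase data. At that value, $|x|\simeq3\times10^6$ at 100 Hz, where the expansion in $x$ is invalid. Equation (23) limits the true phase difference there to about $10^{-13}$ radians.

*Amplitude.* Ref. [12] fits a factor $\exp[\pm\bar\kappa\,d_c\,\nu/100\,{\rm Hz}]$, where $d_c$ is the comoving distance, and finds $\bar\kappa=-0.019^{+0.038}_{-0.029}\,{\rm Gpc}^{-1}$. We assume, as that analysis does, that emission is unmodified. At low redshift and weak coupling, Eq. (22) then gives $|\ell_0'|\lesssim7\times10^{-22}$.

For $|\ell'|\sim\mathcal H|\ell|$, this means $|y_0|\lesssim10^{-21}$, or $|L_0|\lesssim100$ km. However, the symmetry $F(u)=F(1/u)$ shows that birefringence is also small for $|x|\gg1$. These data alone therefore exclude only a window of couplings.

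### D. Local constraints

The scalar sector probes the strong-coupling side of this window. Consider a static density $\rho$ on scales where $\mathcal H$ is negligible, with $a=f_R=1$. Since $\chi$ is the Bardeen potential, Eq. (17) gives in Newtonian gauge

$$
\mathcal L=\kappa\big[2k^2\Phi^2-4k^2\Phi\Psi-2L^2k^4\Phi^2\big]-\rho\Psi .
$$

The last term in brackets agrees with the static limit of the torsion-free Weyl-squared term of [8]. Equation (17) shows that it receives no corrections of higher order in $L$.

Varying $\Psi$ and $\Phi$, we obtain

$$
\nabla^2\Phi=4\pi G\rho,\qquad \Psi=\Phi+4\pi GL^2\rho .\tag{27}
$$

The exterior potential is unchanged, but matter feels a repulsive contact force that is absent in the metric formalism. This is the Newtonian limit of Eddington-inspired Born-Infeld gravity [13], with its parameter equal to $16\pi GL^2$. Avelino showed that such a force implies a minimum size for self-gravitating bodies [14], and the same reasoning applies here.

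Take a spherical star of radius $R_*$ in hydrostatic equilibrium, with enthalpy $\int dp/\rho\ge0$ and with density and enthalpy vanishing at the surface. The function $\mathcal W=\int dp/\rho+4\pi GL^2\rho$ vanishes at $R_*$ and satisfies

$$
-\nabla^2\mathcal W=4\pi G\rho\le\mathcal W/L^2 .
$$

We multiply by $\mathcal W\geq 0$ and integrate over the star. The lowest Dirichlet eigenvalue of the ball is $\pi^2/R_*^2$, so

$$
|L|\le R_*/\pi .\tag{28}
$$

Applying this to real stars requires the weak-field fluid description, and assumes that $\dot\vartheta$ keeps its cosmological value inside them. White dwarfs with $R_*\simeq6000$ km then give $|y_0|\lesssim10^{-20}$, twelve orders of magnitude below the speed limit.

Neutron stars with $R_*\simeq12$ km give $|L_0|\lesssim4$ km and $|y_0|\lesssim3\times10^{-23}$. This is only an order-of-magnitude estimate, since these stars are relativistic. If it holds, it improves on the GW amplitude bound by about an order of magnitude and implies $|x_0|\lesssim10^{-2}$ at 100 Hz.

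## VI. Discussion

We have eliminated the connection exactly from linearized Palatini $f(R)$ CS gravity on spatially flat cosmologies. The Palatini formalism replaces the kinetic factor $1-2x$ of the metric theory by $(1+x)^{-2}$, up to corrections controlled by $y^2$. This makes amplitude birefringence symmetric between weak and strong coupling, and confines the ghost to a narrow band. It also leaves velocity birefringence far too small to distinguish the two formalisms. What distinguishes them is the nonlinear frequency dependence of the amplitude and the contact interaction in Eq. (27).

Our results concern linear perturbations of the classical action (1). If that action is regarded as an effective theory, the regime $|x|\gtrsim1$ may lie above its cutoff, in which case only the weak-coupling branch is physical. We have not counted degrees of freedom nonlinearly, or determined what happens to a wave after linear theory fails at the band. For future work, relativistic stellar solutions that include the response of $\vartheta$ would turn the neutron-star estimate into a precise bound.

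## Appendix A: Error estimate

This is the standard Liouville-Green argument [15], arranged to be uniform in the coupling. Let $\zeta=(ZM)^{1/4}$, $\Theta(\eta)=\int_{\eta_e}^\eta\omega\,d\tilde\eta$, and

$$
u_\pm=\tfrac12\big(\zeta h\pm iZh'/\zeta\big)e^{\pm i\Theta}.
$$

Equation (14) is equivalent to $u_\pm'=(\zeta'/\zeta)e^{\pm2i\Theta}u_\mp$. With $\Upsilon=\zeta'/(2\zeta\omega)$, one integration by parts gives

$$
u_\pm(\eta)-u_\pm(\eta_e)=\mp i\big[\Upsilon e^{\pm2i\Theta}u_\mp\big]_{\eta_e}^\eta\pm i\int_{\eta_e}^\eta\Big(\Upsilon'e^{\pm2i\Theta}u_\mp+\Upsilon\frac{\zeta'}\zeta u_\pm\Big)d\tilde\eta .
$$

Define

$$
\mathcal E=2\max|\Upsilon|+\int_{\eta_e}^{\eta_o}\big(|\Upsilon'|+|\Upsilon\zeta'/\zeta|\big)d\eta .
$$

For $\mathcal E<1$, taking suprema shows that $u_\pm$ change by at most $\mathcal E/(1-\mathcal E)$ times $\max_\pm|u_\pm(\eta_e)|$.

Equations (19) and (20) imply $|s'/s|\le\Lambda/d$ and $|s''/s|\le\Lambda^2/d$. Each of the first two derivatives therefore multiplies our bounds on $\epsilon_K$ and $\epsilon_G$ by $O(\Lambda/d)$. Since

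$$
\zeta=\frac{b\sqrt k}{|s|}\big[(1-\epsilon_K)(1-\epsilon_G)\big]^{1/4}
$$

and $\omega/k$ is bounded above and below, we find

$$
\frac{\zeta'}{\zeta}=O\Big(\frac\Lambda d\Big),\qquad \Upsilon=O\Big(\frac\Lambda{kd}\Big),\qquad \Upsilon'=O\Big(\frac{\Lambda^2}{kd^2}\Big).
$$

This gives the stated estimate of $\mathcal E$.

The initial condition $u_-(\eta_e)=0$ yields Eq. (21), since $s$ does not change sign. The initial data $h=0$, $Zh'=1$ yield the Green function $[\sin\Theta+O(\mathcal E)]/(\zeta_e\zeta_o)$.

## Appendix B: Scalar perturbations

Take $\vec k$ along $z$, write $\partial=\partial_z$, and let $A,B,D$ be transverse indices. The helicity-zero components of $C$ are

$$
\begin{aligned}
&(C^0{}_{00},C^0{}_{zz},C^z{}_{z0})=(u_1,u_2,u_3),&&C^0{}_{AB}=c_t\delta_{AB},&&C^A{}_{B0}=e_t\delta_{AB}+\gamma_t\epsilon_{AB},\\
&(C^z{}_{zz},C^z{}_{00},C^0{}_{0z})=(v_1,v_2,v_3),&&C^z{}_{AB}=c_z\delta_{AB},&&C^A{}_{Bz}=e_z\delta_{AB}+\gamma_z\epsilon_{AB}.
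\end{aligned}
$$

Equation (3) gives

$$
\begin{aligned}
b^2\mathcal Q={}&(u_1-u_3)(u_2-u_3)+2c_t(u_1+u_3)+2e_t(u_2-u_1)+2e_t^2-2\gamma_t^2\\
&-(v_1-v_3)(v_2-v_3)+2c_z(v_1+v_3)+2e_z(v_1-v_2)-2e_z^2+2\gamma_z^2 .
\end{aligned}
$$

The Levi-Civita components entering $I$ are

$$
\begin{aligned}
&\delta\hat\Gamma^0{}_{AB}=-[\Phi'+2\mathcal H(\Phi+\Psi)]\delta_{AB},&&\delta\hat\Gamma^0{}_{0z}=\partial(\Psi+\mathcal HB),&&\delta\hat\Gamma^i{}_{0j}=-\Phi'\delta_{ij},\\
&\delta\hat\Gamma^z{}_{AB}=\partial\chi\,\delta_{AB},&&\delta\hat\Gamma^A{}_{Bz}=-\partial\Phi\,\delta_{AB}.
\end{aligned}
$$

Substituting in Eq. (6) and dropping total $z$ derivatives,

$$
I=4\gamma_t\big[-\partial\Pi+\partial c_t+\mathcal H(v_3+c_z-e_z)\big]+4\gamma_z\big[\partial^2\chi+\partial c_z+\mathcal H(u_3-e_t)\big].
$$

The fields $u_{1,2}$ and $v_{1,2}$ are absent from $I$. Eliminating them leaves

$$
b^2\mathcal Q=4c_t(u_3-e_t)+6e_t^2+4c_z(v_3-e_z)-6e_z^2-2\gamma_t^2+2\gamma_z^2 .
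$$

The combinations $u_3-e_t$ and $v_3-e_z$ are now multipliers, which impose $c_t=y\gamma_z$ and $c_z=y\gamma_t$. The equations of $e_t$ and $e_z$ give $e_t=e_z=0$. The terms with $\partial c_t$ and $\partial c_z$ combine into a total derivative, so

$$
b^2\mathcal Q-\ell I=-2(1+2y^2)\gamma_t^2+2\gamma_z^2+4\ell\gamma_t\,\partial\Pi-4\ell\gamma_z\,\partial^2\chi .
$$

Eliminating $\gamma_t$ and $\gamma_z$ gives Eq. (17).

If $\vartheta$ is the only source, eliminating $\phi$ turns $S_0$ into a k-essence model. Its standard quadratic Lagrangian is [16]

$$
\frac{\mathcal L_0}{\kappa b^2}=-6\Pi^2+4k^2\Pi B+2k^2\Phi^2-4k^2\Phi\Psi+\frac{2\varepsilon}{c_0^2}\mathcal H^2\Psi^2 .
$$

For $\mathcal H\neq0$, we trade $(\Psi,B)$ for $(\Pi,\chi)$ and integrate the $\Phi\Phi'$ term by parts. The equation of $\chi$ gives $\chi=-\Pi/(k^2\ell^2\mathcal H)$, and therefore

$$
\frac{\mathcal L}{\kappa b^2}=2D\Pi^2+\frac{2\varepsilon}{c_0^2}(\Pi-\Phi')^2-2\varepsilon k^2\Phi^2 .
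$$

Eliminating $\Pi$ gives Eq. (18).

## Appendix C: Vector and helicity-three perturbations

The symbols in this appendix are independent of those in Sec. IV A. We write $y$ for $\lambda y$, since only $y^2$ survives.

We use the gauge $\delta q_{0A}=b^2S_A$, $\delta q_{ij}=0$. With $\sigma=kS/2$ and no fluid vorticity, $\mathcal L_0=2\kappa b^2\sigma^2$. The nine vector components of $C$ are

$$
(C^0{}_{0A},C^A{}_{00},C^z{}_{zA},C^A{}_{zz})=(n,m,v,\xi)_A,\qquad
(C^0{}_{zA},C^A{}_{0z},C^z{}_{0A})=k^{-1}\partial(p,q,r)_A,
$$

$$
C^A{}_{BD}=\delta_{BD}u_A+\delta_{AB}w_D+\delta_{AD}w_B .
$$

Let $\tau=u+3w$ and $\delta=u-w$. The Levi-Civita connection adds $(-\sigma,\sigma,-\sigma)$ to $(p,q,r)$, adds $\mathcal HS$ to $n$, and adds $-\mathcal HS$ to $\xi$, $\tau$ and $\delta$. Its component $\delta\hat\Gamma^A{}_{00}$ does not enter $I$. Equations (3) and (6) give

$$
b^2\mathcal Q=m(n-v-\tau)+\xi(n-v+\tau)+(n+v)(\tau+\delta)+\tfrac14(\tau+\delta)^2-n^2-v^2+2qr-2p(q+r),
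$$

$$
\begin{aligned}
\ell I={}&x\big[2(p-\sigma)(r-\sigma)+n^2+v^2+\tfrac14(\tau-\delta)^2-\delta^2\big]\\
&+2y\big[n(r-q)+\delta(\sigma-q)+(v-\xi)(\sigma-r)\big].
\end{aligned}
$$

No time derivatives appear. Define $X=r-\sigma$, $\Omega=2\sigma+sX$ and $N=(n+v)/2$. The multipliers $m$, $\xi$ and $p$ impose $n-v=\tau=yX$ and $q=-\sigma-sX$. This leaves

$$
\begin{aligned}
\frac{\mathcal L}{\kappa b^2}={}&-2X\Omega-2sN^2+2N\delta+\tfrac14(1+3x)\delta^2+2yN(X-\Omega)\\
&+\tfrac12y\delta(sX-4\Omega)-y^2X\big[\tfrac34(3+x)X+\Omega\big].
\end{aligned}
$$

The quadratic form in $(N,\delta)$ has determinant $-\Delta/2$, where $\Delta=3+4x+3x^2>0$. Eliminating these two fields,

$$
\frac{\mathcal L}{\kappa b^2}=-2X\Omega-\frac{y^2(3+x)}{2\Delta}\big[(5+6x+5x^2)X^2-2(1-x)X\Omega+5\Omega^2\big].
$$

The determinant of this form, multiplied by $\Delta$, is

$$
2y^4(3+x)^2+y^2(3+x)(1-x)-\Delta .
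$$

This expression is convex in $y^2$. It is negative at $y=0$ and equals $-(3+5x)^2/8$ at $y^2=1/4$. It is therefore negative for all $x$ when $|y|<1/2$. Hence $X=\Omega=0$, and all vector perturbations vanish.

Finally, the helicity-three component is the transverse, totally symmetric and traceless part $C_{ABD}$. The metric has no such component, and the $\mathcal H$ term in Eq. (6) does not contribute. We obtain $\mathcal L=-\kappa b^2s\,C_{ABD}C_{ABD}$, so $C_{ABD}=0$ for $s\ne0$.
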